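\documentclass{amsart}
\usepackage{amssymb}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\V{\mathcal{V}}
\newcommand\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Commensurability classes of Montesinos knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There is a constant $C$ such that no hyperbolic Montesinos knot of twist number greater than $C$ has hidden symmetries. Hence the Reid--Walsh conjecture holds for every Montesinos knot of sufficiently large volume. Nothing is assumed about the number of crossings in the twist regions. Part of the argument is local: a hyperbolic knot that is the closure of a sum of at least three non-trivial tangles, one of them a sufficiently long rational tangle, is alone in its commensurability class.
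\end{abstract}

\maketitle

\section{Introduction}

Two hyperbolic $3$-manifolds of finite volume are {\em commensurable} when a finite cover of one is isometric to a finite cover of the other. Knot complements are expected to be scarce in any one commensurability class.

\begin{conjecture}[Reid and Walsh \cite{RW}]\label{conjRW}
The commensurability class of a hyperbolic knot complement contains at most three knot complements.
\end{conjecture}

A {\em hidden symmetry} of a knot $K$ is an isometry between finite covers of $S^3\setminus K$ that is not the lift of an isometry of $S^3\setminus K$. Boileau, Boyer, Cebanu and Walsh \cite[Theorem 1.4]{BBCW1} proved Conjecture~\ref{conjRW} for all knots without hidden symmetries. The difficulty is to rule these out. The figure-eight knot and the two dodecahedral knots have them, as do four knots found by DeBlois, Gharagozlou and Hoffman \cite{DGH}.

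Hidden symmetries were excluded for $2$-bridge knots other than the figure-eight by Reid and Walsh \cite{RW}, and for the $(-2,3,n)$ pretzel knots by Macasieb and Mattman \cite{MM}, who proposed Montesinos knots as the next case. Later results are of two kinds. Hoffman \cite{H1} (see also \cite{BBCW2}) treats knots with exceptional surgeries, and Mondal \cite{Mo} treats covers of fillings of two particular link complements. Millichap \cite{Mi}, Hoffman, Millichap and Worden \cite{HMW}, and Chesebro et al.\ \cite{CDHMMW} treat knots obtained from a given link by long Dehn fillings, so that the twist regions contain many crossings. None of these applies to a general Montesinos knot with many short twist regions.

A {\em Montesinos knot} is the closure of a sum of rational tangles of slopes $r_1,\dots,r_n$. Apart from the $2$-bridge knots, we may take $n\ge3$ and $r_i=p_i/q_i$ with $q_i\ge2$. The {\em length} of a rational tangle is the distance from its slope to $\infty$ in the Farey graph. It is the least number of terms in a continued fraction for the slope with integer entries. The {\em twist number} of a knot is the least number of twist regions in any of its diagrams. Our main result is the following.

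\begin{theorem}\label{thmgrand}
There is a constant $C$ such that a hyperbolic Montesinos knot of twist number greater than $C$ has no hidden symmetries and satisfies Conjecture~\ref{conjRW}. The same is true of every hyperbolic Montesinos knot of volume greater than $11C$.
\end{theorem}

The second sentence follows from the first, because the volume is less than $11$ times the twist number \cite[Appendix]{L}. The twist number of a Montesinos knot is at most the sum of the lengths of its tangles. So, by \cite{RW} and \cite{BBCW1}, Theorem~\ref{thmgrand} reduces to the next statement.

\begin{theorem}\label{thmain}
There are constants $n_0$ and $d_0$ such that a hyperbolic Montesinos knot with $n\ge 3$ tangles and with hidden symmetries has $n\le n_0$, and each of its tangles has length at most $d_0$.
\end{theorem}

The bound on length does not need the other tangles to be rational. Call a $2$-string tangle {\em essential} if its four-punctured boundary sphere is incompressible in the complement of the strings. Call it {\em non-trivial} if it is essential, or rational of slope $p/q$ with $q\ge2$.

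\begin{theorem}\label{thmlocal}
Let $K$ be a hyperbolic knot that is the closure of a sum of $n\ge3$ non-trivial tangles. If one of them is rational of length greater than $d_0$, then $K$ has no hidden symmetries, and $S^3\setminus K$ is the only knot complement in its commensurability class.
\end{theorem}

We expect the figure-eight to be the only Montesinos knot with hidden symmetries, but we do not prove this. Theorem~\ref{thmgrand} confines any other example to finitely many families, each obtained from one diagram by changing the numbers of crossings in its twist regions. We have not computed the constants.

Sections~\ref{secHS} and~\ref{secprelim} collect what we need about cusps and about sums of tangles, and reduce Theorem~\ref{thmain} to two propositions. Section~\ref{seclength} bounds the lengths of the tangles and Section~\ref{secnumber} bounds their number. In Section~\ref{secclass} we prove Theorem~\ref{thmlocal}.

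\section{Hidden Symmetries and the Cusp}\label{secHS}

Let $K$ be a hyperbolic knot. Lift its group $\Gamma_K$ to ${\rm SL}_2(\C)$ so that meridians have trace $2$. For $v=(v_1,v_2)\in\C^2$ put $\mu_v(w)=w+\det(v,w)\,v$. Then
$$\mu_{iv}=\mu_v^{-1},\qquad g\mu_vg^{-1}=\mu_{gv},\qquad 2-\tr(\mu_v\mu_w)=\det(v,w)^2 .$$
Call $v$ {\em meridional} if $\mu_v$ is a meridian or the inverse of one. Such a vector is determined, up to a power of $i$, by the cusp point $p=v_1/v_2$. For cusp points $p,p'$ with meridional vectors $v,v'$ set $c(p,p')=|\det(v,v')|$.

The minimum $t$ of $c(p,p')$ over distinct cusp points is the length of the meridian on the maximal cusp. Thus $1\le t\le2\pi$, by Shimizu's lemma and the $2\pi$-theorem \cite{BH}. Unless stated otherwise, we normalise so that a meridian or its inverse is $w\mapsto w+1$. Writing $c_p=c(\infty,p)$, we have
\begin{equation}\label{eqc}
t\le c(p,p')=c_p\,c_{p'}\,|p-p'|\qquad(p\ne p').
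\end{equation}

Let $\Gamma\subset{\rm PSL}_2(\C)$ be a discrete group containing $\Gamma_K$. Let $P$ be the stabiliser of $\infty$ in $\Gamma$, and let $\Lambda\subset\C$ be its lattice of translations. The cusp points form a single $\Gamma_K$-orbit, so $\Gamma=\Gamma_KP$. Since $P$ acts by Euclidean isometries, $c$ is $\Gamma$-invariant. A loxodromic $g\in\Gamma$ fixes no cusp point. If it has lower left entry $\gamma$ and finite fixed points $f,f'$, then
\begin{equation}\label{eqlox}
t\le c(p,gp)=|\gamma|\,c_p^2\,|p-f|\,|p-f'|.
\end{equation}

\begin{proposition}[{\cite[Proposition 9.1]{NR}, \cite{R}}]\label{rigid}
Suppose $K$ has hidden symmetries and is not the figure-eight knot. Then the commensurator $\Gamma$ of $\Gamma_K$ is discrete, and $P$ contains a rotation of order $3$ or $4$.
\end{proposition}

Accordingly $\Lambda\supset\Z[\omega]$, where $\omega=e^{2\pi i/3}$, or $\Lambda\supset\Z[i]$. In both cases $\Lambda$ has covolume at most $1$.

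\begin{lemma}\label{labels}
For each $R\ge1$ there is a constant $C_1(R)$ with the following property. If $\Gamma_K$ lies in a discrete group whose lattice $\Lambda$ has covolume at most $2\pi$, then $v_2^2$ takes at most $C_1(R)$ values as $v$ ranges over the meridional vectors with $|v_2|\le R$.
\end{lemma}

\begin{proof}
By \eqref{eqc}, the points $p$ with $c_p\le R$ are at least $R^{-2}$ apart. So they fall into at most $8R^4$ orbits under $\Lambda$. Suppose $v$ and $v'$ define points of one orbit, and let $g\in\Lambda$ carry the first point to the second. Then $\mu_{v'}$ and $\mu_{gv}$ are translations of equal length about the same cusp point. Their ratio as translations is $(v_2'/v_2)^2$, so this number is a quotient of two elements of $\Lambda$ of modulus $1$. Taking $c_p=t$ in \eqref{eqc} shows that non-zero elements of $\Lambda$ have modulus at least $1/t\ge1/2\pi$. Hence there are boundedly many such quotients.
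\end{proof}

The next lemma is a variant of the lemma on rhombic cusps in \cite{H2}.

\begin{lemma}\label{nonormal}
If $P$ contains a rotation of order $4$, then $w\mapsto w+i$ does not normalise $\Gamma_K$.
\end{lemma}

\begin{proof}
Otherwise $\Gamma_0=\Gamma_K\cdot\Z[i]$ is a group. Since $\Gamma=\Gamma_KP$ and $P$ normalises $\Z[i]$, it is the normal closure of $\Z[i]$ in $\Gamma$. Translations commute with the meridian, so $H^1(\Gamma_0;\Q)=H^1(\Gamma_K;\Q)$ is spanned by a class $f$ with $f(1)=1$. The rotation multiplies $f$ by a rational number $k$, so $f(i\nu)=kf(\nu)$ for $\nu\in\Z[i]$. This gives $k^2=-1$, which is impossible.
\end{proof}

\section{The Group of a Sum of Tangles}\label{secprelim}

Let $K$ be a hyperbolic knot that is the closure of a sum $T_1+\dots+T_n$ of $n\ge3$ non-trivial tangles, with indices read modulo $n$. Let $q_i$ be the denominator of the slope of $T_i$, and put $q_i=\infty$ if $T_i$ is essential. Two consecutive $q_i$ cannot both be $2$, since $K$ is connected. We assume that $\sum 1/q_i<1$ if $n=3$. This excludes only Montesinos knots with all $q_i\le5$. In particular $K$ is not the figure-eight knot.

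The tangles are separated by discs $D_0,\dots,D_{n-1}$ with a common boundary $h$, each punctured twice by $K$. The boundary of $T_i$ is the four-punctured sphere $S_i=D_{i-1}\cup D_i$, on which $h$ has slope $\infty$. Let $Y$ be the exterior of $K$ with the essential tangles removed. The group $\pi_1(Y)$ is generated by loops $\alpha_i,\beta_i$ around the punctures of the $D_i$. The relations are $\alpha_i\beta_i=h$ for each $i$ and, for each rational $T_i$, the vanishing of the curve of slope $r_i$ on $S_i$. Sending $\alpha_i$ and $\beta_i$ to $g_i$ defines a homomorphism
$$\pi:\pi_1(Y)\to W=\langle g_0,\dots,g_{n-1}\mid g_i^2,\ (g_{i-1}g_i)^{q_i}\rangle ,$$
because a curve of slope $p/q$ on $S_i$ maps to a conjugate of $(g_{i-1}g_i)^{\pm q}$. The group $W$ is generated by the reflections in the sides of a hyperbolic polygon with angles $\pi/q_i$.

\begin{lemma}\label{inject}
The group $\pi_1(Y)$ injects into $\Gamma_K$, and so does the free group of each rational tangle $T_i$. If $K$ is a Montesinos knot, then $h$ is loxodromic.
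\end{lemma}

\begin{proof}
Consider first a Montesinos link with $W$ infinite, and kill the squares of the meridians. In the quotient $h$ has infinite order, as it is the regular fibre of the double branched cover \cite[Chapter 12]{BZ}. Every meridian inverts it. So $h$ commutes with no meridian, and the last claim follows.

In general, replacing the essential tangles by rational ones with large denominators shows that $h\ne1$ in $\pi_1(Y)$. If $T_i$ is essential, the other essential simple curves on $S_i$ have non-trivial images in $W$. Hence $S_i$ is incompressible on both sides, and $\pi_1(Y)$ injects.

The group of a rational $T_i$ is generated by two meridians, which $\pi$ sends to distinct reflections generating a finite group. Its image in $\Gamma_K$ is therefore non-abelian and of infinite index. By \cite[Theorem VI.4.1]{JS}, the image is free of rank two.
\end{proof}

Write $\alpha_i=\mu_{a_i}$ and $\beta_i=\mu_{b_i}$, and choose $x$ with $x^2=2-\tr h=\det(a_i,b_i)^2$. Suppose that $h$ is loxodromic, and put
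$$H=(I-h)/x .$$
Then $\det H=1$, $\tr H=x$ and $H^2=-h$. Since $(I-h)b_i=-\det(a_i,b_i)\,a_i$, we have $Hb_i=\pm a_i$ and $\det(a_i,H^{-1}a_i)=-x$ for every $i$.

Let $\A=\{H^ka_i : k\in\Z,\ 0\le i<n\}$. The group $\pi_1(Y)$ is generated by the $\mu_v$ with $v\in\A$. So $H$ normalises $\pi_1(Y)$, and $\pi(HgH^{-1})=\pi(g)$. Let $\V$ be the $\pi_1(Y)$-orbit of $\A$. Each $v\in\V$ is meridional, and $\pi(\mu_v)$ is a reflection that depends only on the $H$-orbit of the cusp point of $v$.

We use two systems of coordinates. In {\em axis coordinates}, $H={\rm diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. Every $v\in\A$ then has
\begin{equation}\label{eqkappa}
v_1v_2=-\kappa,\qquad\mbox{where }\ \kappa=\frac{\lambda+\lambda^{-1}}{\lambda-\lambda^{-1}},\qquad \kappa^2=\frac{x^2}{x^2-4}.
\end{equation}
In {\em cusp coordinates} for $T_i$ we take $a_{i-1}=(1,0)$ and $b_{i-1}=(0,x)$. Then
$$h=\begin{pmatrix}1-x^2&1\\-x^2&1\end{pmatrix},\qquad H=\begin{pmatrix}x&-1/x\\x&0\end{pmatrix},$$
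and the fixed points $f_\pm$ of $H$ are the roots of $w^2-w+x^{-2}$.

Next we recall the Markoff map of a four-punctured sphere; see Bowditch \cite{B} and Akiyoshi, Sakuma, Wada and Yamashita \cite[Chapter 2]{ASWY}. Fix a rational $T_i$, of slope $r$, and use its cusp coordinates. For each slope $s$ let $\gamma_s$ be the simple closed curve of slope $s$ on $S_i$. There is an arc of slope $s$ leaving the puncture $\alpha_{i-1}$. Lift it to an arc from $\infty$ to a cusp point $y_s$, which is well defined modulo $\Z$. In particular $y_\infty=0$.

\begin{lemma}\label{markoff}
There is a function $\phi:\Q\cup\{\infty\}\to\C$ with $\phi(s)^2=2-\tr\gamma_s$ that has the following properties.
\begin{enumerate}
\item If $s,s'$ are Farey neighbours with common neighbours $u,u'$, then
$$\phi(u)+\phi(u')=\phi(s)\phi(s'),\qquad \phi(u)\phi(u')=\phi(s)^2+\phi(s')^2 .$$
\item $\phi(s)=0$ exactly when $s=r$. For $s\ne r$ we have $c_{y_s}=|\phi(s)|$.
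\item For neighbours $s,s'\ne r$ there is $D\equiv\pm(y_s-y_{s'})\bmod\Z$ such that
$$D(1-D)=\phi(s)^{-2}+\phi(s')^{-2}.$$
\item For $R\ge2$, the set $\Omega(R)=\{s:|\phi(s)|\le R\}$ spans a connected subgraph of the Farey graph.
\item If $(s,s')$ and $(u,u')$ are edges of $\Omega(R)$ with $\phi(s)^2=\phi(u)^2$ and $\phi(s')^2=\phi(u')^2$, then $s$ and $u$ are at the same distance from $r$ in $\Omega(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The four boundary traces are $2$. So the traces $X_1,X_2,X_3$ on a Farey triangle, and the trace $X_3'$ opposite to $X_3$, satisfy Fricke's relations
$$X_1^2+X_2^2+X_3^2+X_1X_2X_3=8(X_1+X_2+X_3)-28,\qquad X_3+X_3'=8-X_1X_2 .$$
With $X_j=2-\phi_j^2$, the first becomes $(\phi_1^2+\phi_2^2+\phi_3^2)^2=(\phi_1\phi_2\phi_3)^2$. Choose signs on one triangle so that $\phi_1^2+\phi_2^2+\phi_3^2=\phi_1\phi_2\phi_3$, and extend by $\phi_3'=\phi_1\phi_2-\phi_3$. This agrees with the second relation and gives (1).

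The curve $\gamma_s$ is the product of the peripheral loops $\mu_v,\mu_{v'}$ at the two ends of an arc of slope $s$. Hence $\phi(s)=\pm\det(v,v')$. If this vanishes, then $\mu_v=\mu_{v'}^{\pm1}$. By Lemma~\ref{inject}, $\gamma_s$ is then trivial or the square of a meridian in the free group of $T_i$. The square is impossible, because killing $\gamma_s$ gives a link group, which has torsion-free homology. So $\gamma_s$ is trivial and $s=r$. This proves (2).

For (3), choose representatives so that $(\infty,y_s,y_{s'})$ and $(\infty,y_{s'},y_s+1)$ are lifts of ideal triangles of $S_i$. Their third sides have slopes $u$ and $u'$. Put $D=y_{s'}-y_s$ and $E=\phi(u)/\phi(s)\phi(s')$. Computing the determinants along the third sides gives $D^2=E^2$ and $(1-D)^2=(1-E)^2$. So $D=E$, and (3) follows from (1).

Part (4) is \cite[Theorem 1]{B}.

By (1), the values of $\phi^2$ on an edge determine the unordered pair of its values on the two common neighbours. So in (5) some automorphism of the Farey graph takes $(s,s')$ to $(u,u')$ and preserves $\phi^2$ on one triangle, hence everywhere. It preserves $\Omega(R)$, and it fixes $r$ by (2).
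\end{proof}

The following two propositions are proved in Sections~\ref{seclength} and~\ref{secnumber}.

\begin{proposition}\label{proplength}
There is a constant $d_0\ge6$ such that, if $\Gamma_K$ lies in a discrete group whose lattice $\Lambda$ has covolume at most $2\pi$, then every rational $T_i$ has length at most $d_0$.
\end{proposition}

\begin{proposition}\label{propnumber}
There is a constant $n_0\ge3$ such that a hyperbolic Montesinos knot with more than $n_0$ tangles has no hidden symmetries.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmain}]
The length of a tangle is at most its denominator, so the knots excluded at the start of this section satisfy the conclusion. For the others, combine Propositions~\ref{rigid}, \ref{proplength} and~\ref{propnumber}.
\end{proof}

\section{The Tangles Have Bounded Length}\label{seclength}

Suppose that $h$ is loxodromic. For $v\in\V$, written in axis coordinates, put $\sigma(v)=|v_1v_2|$ and $\xi(v)=v_1/v_2$. We call $\sigma(v)$ the {\em size} of $v$ and $\log|\xi(v)|$ its {\em height}. A small size means that the horoball of $v$ is close to the axis of $H$. The map $H$ preserves size and raises height by $\ell=2\log|\lambda|$.

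The next lemma does not involve hidden symmetries. Its proof is in the spirit of Thurston's bound on the lengths of window frames \cite{T}: each $\alpha_j$ nearly reverses a long stretch of the axis, and three such reversals force a relation.

\begin{lemma}\label{axis}
For each $B\ge1$ there is a constant $C_2(B)$, independent of $K$, such that the cusp points of the vectors $v\in\V$ with $\sigma(v)\le B$ form at most $C_2(B)$ orbits under $H$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eqdet}
\det(v,w)^2=v_1v_2w_1w_2\,(\zeta+\zeta^{-1}-2),\qquad\zeta=\xi(v)/\xi(w).
\end{equation}
Since $t\ge1$, there is $\epsilon=\epsilon(B)$ such that two vectors of size at most $2B$ with $|\log\zeta|<\epsilon$ define the same cusp point. Consequently an interval of heights of bounded length contains boundedly many points of size at most $B$.

Fix $\delta$, large in terms of $B$ only. It suffices to show that the heights of these points lie, modulo $\ell$, in $18$ intervals of length $2\delta+2$. We may assume $\ell>2\delta+2$. Note that $\kappa=1+O(e^{-\ell})$.

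Let $j\in\{0,1,2\}$, and let $v\in\V$ have height at distance at least $\delta$ from that of $a_j$, modulo $\ell$. After applying a power of $H$, the number $\zeta=\xi(v)/\xi(a_j)$ satisfies $e^{\delta-\ell}\le|\zeta|\le e^{-\delta}$. Put $F_j(v)=\alpha_jv\in\V$. By \eqref{eqkappa},
$$\alpha_jv=\Big(-\kappa\zeta^{-1}v_1\big(1-(1+\kappa^{-1})\zeta\big),\ \ \kappa\zeta v_2\big(1-(1-\kappa^{-1})\zeta^{-1}\big)\Big).$$
So, up to factors $1+O(e^{-\delta})$, the map $F_j$ preserves size and acts on the torus $\C^*/\lambda^{2\Z}$ as the involution $\xi\mapsto-\xi(a_j)^2/\xi$. A product of three involutions of this form is again an involution.

Consider the three maps $(F_2F_1F_0)^2$, $(F_0F_2F_1)^2$ and $(F_1F_0F_2)^2$. Each has six steps. All three are therefore defined at $v$, provided the height of $v$ avoids $18$ intervals of length $2\delta+2$ that depend only on the heights of $a_0,a_1,a_2$. Suppose that some $v$ of size at most $B$ avoids them. If $\delta$ is large enough, each of its three images has size at most $2B$, and its value of $\log\xi$ is within $\epsilon$ of that of some $H^kv$. So each image defines a point in the $H$-orbit of the point of $v$. Applying $\pi$, we find that the reflection $\pi(\mu_v)$ commutes with the squares of
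$$g=g_2g_1g_0,\qquad g_0gg_0,\qquad g_2gg_2 .$$

The mirrors of $g_0,g_1,g_2$ do not lie in a pencil, so $g$ is a glide reflection. The only reflection commuting with $g^2$ is the reflection in the axis of $g$. Hence the three glide reflections have the same axis. This line is preserved by $g_0$, $g_2$ and $g$, and so by $g_1$. Each of the three mirrors is thus equal or perpendicular to it. This forces $q_1=q_2=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proplength}]
Let $T_1$, say, be rational of slope $r$, and use its cusp coordinates. By Lemma~\ref{labels}, $\phi^2$ takes at most $C_1(64)$ values on $\Omega(64)$. By Lemma~\ref{markoff}(4) and (5), each $s\in\Omega(64)$ is joined to $r$ by a shortest path in $\Omega(64)$ whose successive edges carry different pairs of values. Such a path has length at most $C_1(64)^2$. It remains to bound the distance from $\infty$ to $\Omega(64)$. We may assume $|x|>64$, so that $h$ is loxodromic.

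Suppose $|\phi(s)|>64$, and let $s'$ be a neighbour of $s$ that minimises $|\phi|$. By Lemma~\ref{markoff}(1), one common neighbour of $s$ and $s'$ has $|\phi|\ge|\phi(s)\phi(s')|/2$. The other has $|\phi|\ge|\phi(s')|$ by minimality. Multiplying these gives
$$\tfrac12|\phi(s)|\,|\phi(s')|^2\le|\phi(s)|^2+|\phi(s')|^2 .$$
Hence $|\phi(s')|\le2|\phi(s)|^{1/2}\le|\phi(s)|/4$. Iterating, we obtain a path $\infty=s_0,s_1,\dots,s_k$ that first meets $\Omega(64)$ at $s_k$. Put $\phi_j=|\phi(s_j)|$.

In Lemma~\ref{markoff}(3), one of $D$ and $1-D$ has modulus at most $2|D(1-D)|$. So for $1\le j<k$ we can choose representatives $y_j$ of $y_{s_j}$, starting from $y_0=0$, with $|y_j-y_{j-1}|\le2(\phi_j^{-2}+\phi_{j-1}^{-2})$. Summing the geometric series gives $|y_j|\le3\phi_j^{-2}$.

One fixed point of $H$, say $f_-$, has modulus at most $2|x|^{-2}$, and $f_+=1-f_-$. Computing $\det(v,Hv)$ in both systems of coordinates shows that the size of $y_j$ is
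$$|\kappa|\,\phi_j^2\,|y_j-f_-|\,|y_j-f_+|\le5 .$$

The points $y_1,\dots,y_{k-1}$ are distinct and satisfy $c_{y_j}\le2|x|^{1/2}$. No three of them lie in one $H$-orbit. Indeed, for $v\in\V$ the numbers $u_m=\det(a_0,H^mv)$ satisfy $u_{m-1}+u_{m+1}=xu_m$. So on any interval $|u_m|$ is largest at an end. If $|u_m|\le2|x|^{1/2}$ at both ends, then $|u_m|\le4|x|^{-1/2}<1$ in the interior, which is impossible for a non-zero $u_m$.

Lemma~\ref{axis} now gives $k-1\le2C_2(5)$.
\end{proof}

\section{The Number of Tangles Is Bounded}\label{secnumber}

Suppose that Proposition~\ref{propnumber} fails, and take a sequence of Montesinos knots with hidden symmetries and $n\to\infty$. The vectors $a_0,\dots,a_{n-1}$ have size $|\kappa|$. They lie in distinct $H$-orbits, because the $g_i$ are distinct. Lemma~\ref{axis} gives $|\kappa|\to\infty$, and so
$$x^2\to4 .$$
We write $o(1)$ for a quantity that tends to zero along the sequence, and discard finitely many terms when necessary. Put $R=\max(2,|x|)=2+o(1)$.

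Let $\Gamma$ be the commensurator. It contains $H$, since $H$ normalises $\pi_1(Y)=\Gamma_K$. In cusp coordinates for any $T_i$ we have $f_\pm=\frac12+o(1)$ and $t\le c(\infty,0)=|x|$.

We first locate the large horoballs, in the manner of Adams \cite{A}. Rotational symmetry of the horoball pattern near a short geodesic is also used in \cite{HMW} and \cite{CDHMMW}. There are two cases, according to the order of the rotation in Proposition~\ref{rigid}. Order $4$ is excluded for all knots in \cite[Theorem 1.1]{H2}, but we do not rely on that result.

\subsection{Case 1: a rotation of order 3}

\begin{lemma}\label{hex}
We have $t=2+o(1)$, and every cusp point $p\neq\infty$ with $c_p\le R$ lies in $\Z[\omega]$.
\end{lemma}

\begin{proof}
The translation lattices at $\infty$ and at $0$ are both $\Z[\omega]$-modules. So for each unit $\nu$ of $\Z[\omega]$, the group $\Gamma$ contains
$$\begin{pmatrix}1&\nu\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-x^2/\nu&1\end{pmatrix}.$$
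This is the conjugate of $h$ by $w\mapsto\nu w$, and its fixed points are $\nu/2+o(1)$.

Suppose $p\notin\Z[\omega]$ and $c_p\le t+o(1)$. Translate so that $0$ is a point of $\Z[\omega]$ nearest to $p$, and choose $\nu$ with $|\arg(p/\nu)|\le\pi/6$. By \eqref{eqc} we have $t\le|x|c_p|p|$, so $|p|\ge\frac12-o(1)$. Now $p/\nu$ lies in the triangle with vertices $0$ and $\frac12\pm\frac{i}{2\sqrt3}$, and therefore $|p-\nu/2|^2\le\frac1{12}+o(1)$. Then \eqref{eqlox} gives $t\le(\frac13+o(1))t^2$. This contradicts $t\le|x|$.

So the minimum $t$ of $c_p$ is attained on $\Z[\omega]$, and $t=|x|$. Hence $R=t+o(1)$, and the same argument applies to every $p$ with $c_p\le R$.
\end{proof}

Take a shortest path $\infty=s_0,s_1,\dots,s_d=r$ in $\Omega(R)$ for the tangle $T_1$. Since $q_1\ge2$, we have $d\ge2$. Apply Lemma~\ref{markoff}(3) to $s_0$ and $s_1$. By Lemma~\ref{hex}, $D\in\Z[\omega]$ and $|D(1-D)|\le\frac12+o(1)$. Hence $D(1-D)=0$, that is, $\phi(s_0)^2+\phi(s_1)^2=0$. By Lemma~\ref{markoff}(1) and (2), $r$ is a common neighbour of $s_0$ and $s_1$. This contradicts $d\ge2$, so Case 1 does not occur.

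\subsection{Case 2: a rotation of order 4}

Put $L=\frac{1+i}2\Z[i]$.

\begin{lemma}\label{square}
We have $t=2+o(1)$, and every cusp point $p\ne\infty$ with $c_p\le R$ lies in $L$.
\end{lemma}

\begin{proof}
By the {\em centre} of a $P$-conjugate of $H$ we mean the midpoint of its fixed points. The centre of $H$ is $\frac12$. Let $H',H''$ be two such conjugates with different axes and with centres $m',m''$. Then $|\tr[H',H'']-2|$ is $|x|^4$ times the product of the four distances from a fixed point of $H'$ to a fixed point of $H''$. Since $\tr^2H\to4$, J{\o}rgensen's inequality \cite{J} gives
\begin{equation}\label{eqJ}
|m'-m''|\ge\tfrac12-o(1).
\end{equation}
Taking $p=0$ in \eqref{eqlox} and using $t\ge1$, we also get
\begin{equation}\label{eqzero}
|m'|\ge\tfrac1{2\sqrt2}-o(1).
\end{equation}

Let $Q\in P$ be a quarter-turn about a point $u$, and put $z=(1+i)(\frac12-u)$. The conjugates of $H$ by $Q$, $Q^2$ and $Q^{-1}$ have centres $\frac12+iz$, $\frac12-(1-i)z$ and $\frac12-z$. No translate of the first has the same axis as $H$, because the segment joining its fixed points has been turned through a right angle. Up to errors $o(1)$, \eqref{eqJ} and \eqref{eqzero} now give:
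\begin{itemize}
\item $z$ is at distance at least $\frac12$ from $\Z[i]$;
\item $z$ is at distance at least $\frac1{2\sqrt2}$ from $\frac12+\Z[i]$ and from $\frac i2+\Z[i]$;
\item either $z\in L$, or $z$ is at distance at least $\frac1{2\sqrt2}$ from $L$.
\end{itemize}
Suppose $z\notin L$. Then $z$ is within $o(1)$ of the centre of a square of the lattice $\frac12\Z[i]$. Its distance from $\Z[i]$ is then $\frac1{2\sqrt2}+o(1)$, contrary to the first item. So $z\in\frac{1+i}2+\Z[i]$, which means that $u\in L$.

It follows that $P$ contains the quarter-turns about all points of $L$, and that every point of $\frac12\Z[i]\setminus L$ is a centre. The distance $\Delta(p)$ from $p$ to this set of centres is at most $\frac12$, with equality only on $L$. By \eqref{eqlox},
$$t\le(2+o(1))\,c_p^2\,(\Delta(p)+o(1))^2 .$$
Taking $c_p=t$ gives $t\ge2-o(1)$. If $c_p\le R$, we then get $\Delta(p)\ge\frac12-o(1)$, so $p$ is within $o(1)$ of a point of $L$. By \eqref{eqc}, the quarter-turn about that point must fix $p$.
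\end{proof}

\begin{lemma}\label{pretzel}
For each $T_i$ there is an integer slope $s_1$, adjacent to $r_i$, such that
$$\phi(s_1)^{-2}=\tfrac12-x^{-2}\qquad\mbox{and}\qquad y_{s_1}\equiv\tfrac{1\pm i}2\bmod\Z .$$
\end{lemma}

\begin{proof}
Take a shortest path $\infty=s_0,\dots,s_d=r_i$ in $\Omega(R)$. Again $d\ge2$. For $k\le d-2$, apply Lemma~\ref{markoff}(3) to $s_k$ and $s_{k+1}$. By Lemma~\ref{square}, $D\in L$ and $|D(1-D)|\le\frac12+o(1)$. So $D\in\{0,1,\frac{1\pm i}2\}$. As in Case 1, the values $0$ and $1$ would make $s_k$ adjacent to $r_i$. Hence $D=\frac{1\pm i}2$, and
$$\phi(s_k)^{-2}+\phi(s_{k+1})^{-2}=\tfrac12 .$$
If $d\ge3$, then $\phi(s_0)^2=\phi(s_2)^2$. This contradicts Lemma~\ref{markoff}(5) for the edges $(s_0,s_1)$ and $(s_2,s_1)$. So $d=2$, and the case $k=0$ gives the lemma.
\end{proof}

\begin{lemma}\label{normal}
An orientation-preserving isometry that preserves the axis of $H$, and takes some point of $\A$ to a point of $\A$, normalises $\Gamma_K$.
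\end{lemma}

\begin{proof}
An arc of integer slope on $S_i$ crosses $h$ once, so it has a lift from $a_{i-1}$ to some $H^ka_i$. For the slope in Lemma~\ref{pretzel} we have $\det(a_{i-1},H^ka_i)^2=-\phi(s_1)^2$. (The sign arises because $D_{i-1}$ and $D_i$ are oppositely oriented in $S_i$.) This number does not depend on $i$. By \eqref{eqkappa} and \eqref{eqdet}, there is therefore a $\theta$ with
$$\xi(a_i)/\xi(a_{i-1})\equiv\theta^{\pm1}\pmod{\lambda^{2\Z}}\qquad\mbox{for all }i .$$
If the exponents for $i$ and $i+1$ were opposite, then $a_{i-1}$ and $a_{i+1}$ would define points of one $H$-orbit, giving $g_{i-1}=g_{i+1}$. So the exponents all agree, and $\xi(\A)$ is a coset of the subgroup $\langle\theta,\lambda^2\rangle$ of $\C^*$.

The isometry has the form $\xi\mapsto k\xi^{\pm1}$, so it preserves this coset. It also preserves $v_1v_2$ up to sign. By \eqref{eqkappa}, it therefore permutes the generators $\mu_v^{\pm1}$, $v\in\A$, of $\Gamma_K$.
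\end{proof}

\begin{proof}[Proof of Proposition~\ref{propnumber}]
It remains to exclude Case 2. Use cusp coordinates for $T_1$, and choose the representative $y_{s_1}=\frac{1\pm i}2$. Let $\iota_0$ and $\iota_1$ be the half-turns about the vertical geodesics over $\frac12$ and over $y_{s_1}$.

The half-turn $\iota_0$ fixes $\infty$ and exchanges $f_+$ with $f_-$. It normalises $\Gamma_K$ by Lemma~\ref{normal}.

Since $s_1$ is adjacent to $r_1$, the meridians at $\infty$ and $y_{s_1}$ generate the group of $T_1$, and $\iota_1$ inverts both. The same automorphism is induced by the involution of the rational tangle that reverses each of its strings. This involution preserves every slope on $S_1$, so up to isotopy it takes $D_0$ to $D_0$ or to $D_1$. Hence there is $\gamma$ in the group of $T_1$ such that $\gamma\iota_1$ conjugates $h$ to $h^{\pm1}$ and takes the point of $a_0$ to a point of $\A$. By Lemma~\ref{normal}, $\iota_1$ also normalises $\Gamma_K$.

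The product $\iota_1\iota_0$ is the translation by $2y_{s_1}-1=\pm i$. This contradicts Lemma~\ref{nonormal}.
\end{proof}

\section{Commensurability Classes of Sums of Tangles}\label{secclass}

Proposition~\ref{proplength} uses only a bound on the area of the cusp of a quotient orbifold. A second knot complement in the commensurability class supplies such a bound, just as a hidden symmetry does.

\begin{proof}[Proof of Theorem~\ref{thmlocal}]
The long tangle has denominator at least $7$, so the hypotheses of Section~\ref{secprelim} hold. By Propositions~\ref{rigid} and~\ref{proplength}, $K$ has no hidden symmetries.

Suppose that another knot complement is commensurable with $S^3\setminus K$. Let $\mathcal Z$ be the quotient of $S^3\setminus K$ by the group of orientation-preserving symmetries that act freely on $K$. It is an orbifold with one torus cusp. By \cite[\S4]{BBCW1}, some slope on this cusp, other than the image of the meridian, has a Dehn filling with finite fundamental group.

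The construction in the $2\pi$-theorem \cite{BH} takes place inside the cusp, away from the singular set. Filling a slope of length greater than $2\pi$ would thus give a closed negatively curved orbifold, whose fundamental group is infinite. So our slope has length at most $2\pi$ on the maximal cusp. It is therefore a non-real translation of modulus at most $2\pi/t\le2\pi$. The lattice $\Lambda$ of $\mathcal Z$ also contains $1$, so its covolume is at most $2\pi$. This contradicts Proposition~\ref{proplength}.
\end{proof}

Theorem~\ref{thmgrand} also gives uniqueness for knots with few symmetries, whatever the lengths of their tangles.

\begin{corollary}
Let $K$ be a hyperbolic Montesinos knot of twist number greater than $\max(C,3)$ whose only symmetry is a strong inversion. Then $S^3\setminus K$ is the only knot complement in its commensurability class.
\end{corollary}

\begin{proof}
The knot has no hidden symmetries by Theorem~\ref{thmgrand}. It has no lens space surgery, because the $(-2,3,7)$ pretzel knot is, up to mirror image, the only hyperbolic Montesinos knot with one \cite{IJ}. These two facts and the hypothesis on symmetries are the conditions of the uniqueness criterion of Reid and Walsh, as stated in \cite[Theorem 1.2]{MM}.
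\end{proof}

\begin{remark}
Our arguments bound the number of twist regions, but not the number of crossings in each. Infinite families of bounded twist number, such as the $(-2,3,n)$ pretzel knots of \cite{MM}, still need separate arguments.
\end{remark}

\end{document}
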